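\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\kmod}{\Bbbk\text{-}\mathrm{mod}}

\begin{document}

\title{Schur's lemma for cell $2$-representations via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
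We give a short proof of the theorem of Mazorchuk and Miemietz which identifies
the endomorphism category of a cell $2$-representation, for a strongly regular
cell of a fiat $2$-category, with the category of vector spaces. The proof uses
derivations in place of $2$-fullness. It works under their non-vanishing
assumption in every characteristic, and without that assumption in
characteristic zero.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Over an algebraically closed field $\Bbbk$, a simple module over a finite
dimensional algebra has only scalar endomorphisms. For a fiat $2$-category, the
first examples of ``simple modules'' are the cell $2$-representations of
\cite{MM1}, and their endomorphisms form a category. The main theorem of
Mazorchuk and Miemietz in \cite{MM3}, Theorem~5.3.1, says that this category is
equivalent to $\kmod$ if the two-sided cell $\cJ$ is strongly regular and the
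Duflo involution $\rG$ satisfies a non-vanishing assumption. We always refer to
the version of \cite{MM3} containing the corrigendum, where this assumption was
added.

The proof in \cite{MM3} first establishes $\cJ$-$2$-fullness: all natural
transformations between the functors representing elements of $\cJ$ come from
$2$-morphisms. This takes a dimension count based on \cite[Theorem~31]{MM4}, a
reduction to a $2$-category with one object, self-injectivity of the algebra of
$2$-endomorphisms of $\rG$ (obtained by applying \cite[Theorem~2]{KMMZ} to a
two-sided action), and a study of the second socle of subalgebras of an
enveloping algebra. The purpose of this paper is to prove the theorem without any
of these steps. We neither use nor reprove $2$-fullness.

The argument goes as follows. An endomorphism $\Psi$ is determined by its value
on one simple object $L$, and the problem is to show that $\Psi L$ is semisimple.
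If it is not, it has a subquotient which is a non-split self-extension of $L$.
Letting $2$-morphisms act on this extension, we get a derivation of the
underlying algebra which does not preserve the radical. One application of the
Leibniz rule shows that such a derivation contradicts the non-vanishing
assumption.

Section~\ref{s2} recalls the construction of cell $2$-representations. Its only
inputs are Lemma~12 and Proposition~17 of \cite{MM1}, which hold for arbitrary
cells. Section~\ref{s3} contains the computation with derivations. The main
result, Theorem~\ref{main}, is stated and proved in Section~\ref{s4}. It contains
\cite[Theorem~5.3.1]{MM3} and also applies, with no further assumption, in
characteristic zero. The examples in Section~\ref{s5} concern the hypotheses and
are not needed for the proof.

Several ingredients come from earlier work. Evaluation at $L$ and the reduction
to a self-extension by comparing annihilators are taken from
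\cite[Section~3]{MM3}. Passing from a self-extension to a derivation is modelled
on Etingof and Ostrik's proof that $\mathrm{Ext}^1(\one,\one)=0$ in a finite
tensor category in characteristic zero, see \cite[Theorem~2.17]{EO}. That
derivations preserve the radical in characteristic zero goes back to Hochschild
\cite{Ho}. Lemmas~\ref{standard}, \ref{higman}, \ref{orth} and \ref{duflo} are
known, and we include their short proofs. The new steps are
Proposition~\ref{leibniz}\eqref{leibniz.a} and Proposition~\ref{derivation}.

\section{Preliminaries}\label{s2}

Throughout, $\Bbbk$ is algebraically closed, all functors and derivations are
$\Bbbk$-linear, and $\otimes$ means $\otimes_\Bbbk$.

\subsection{Fiat $2$-categories and cells}\label{s2.1}

We use the terminology of \cite[Section~2]{MM3}. Let $\cC$ be a fiat
$2$-category over $\Bbbk$. Every $1$-morphism $\rF$ has a biadjoint $\rF^*$, so
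it acts on abelian $2$-representations by an exact functor. We write $\rF X$ for
its value on an object $X$. For a $2$-morphism $\varphi:\rF\to\rF'$, we write
$\varphi_X:\rF X\to\rF'X$ for the induced morphism. Vertical composition is
denoted by juxtaposition.

Indecomposable $1$-morphisms are considered up to isomorphism. We write
$\rF\leq_L\rF'$ if $\rF'$ is a summand of some $\rK\rF$, and $\rF\leq_R\rF'$ if
$\rF'$ is a summand of some $\rF\rK$. (In \cite{MM1}, left and right are
interchanged.) The involution $*$ swaps these preorders. A two-sided cell $\cJ$
is \emph{strongly regular} if distinct left cells in $\cJ$ are
$\leq_L$-incomparable, distinct right cells in $\cJ$ are $\leq_R$-incomparable,
and each left cell in $\cJ$ meets each right cell in $\cJ$ in exactly one
element.

\subsection{Endomorphisms of $2$-representations}\label{s2.2}

An \emph{endomorphism} $\Psi$ of a $2$-representation $\bM$ consists of an
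endofunctor of each $\bM(\mathtt{j})$, again denoted $\Psi$, and of isomorphisms
of functors $\eta_\rF=\eta^\Psi_\rF:\Psi\rF\to\rF\Psi$. These are natural with
respect to $2$-morphisms and satisfy
\begin{equation}\label{coherence}
\eta_{\rK\rF,X}=\rK(\eta_{\rF,X})\,\eta_{\rK,\rF X}.
\end{equation}
In particular, $\eta_{\one}$ is the identity. For abelian $\bM$, the functors
$\Psi$ are required to be right exact. A \emph{modification} $\theta:\Psi\to\Phi$
is a family of natural transformations such that
\begin{equation}\label{modification}
\eta^\Phi_{\rK,X}\,\theta_{\rK X}=\rK(\theta_X)\,\eta^\Psi_{\rK,X}
\end{equation}
for all $\rK$ and $X$. We denote the resulting category by $\End_\cC(\bM)$. It
contains the direct sums $\mathrm{Id}^{\oplus k}$ of copies of the identity.

\subsection{Cell $2$-representations}\label{s2.3}

From now on, $\cJ$ is a strongly regular two-sided cell and $\cL$ is a left cell
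in $\cJ$. Let $\ti$ be the common source of the elements of $\cL$, and let
$\overline{\mathbf{P}}_\ti$ be the abelianization of the principal
$2$-representation $\cC(\ti,{}_-)$. We identify $1$-morphisms with source $\ti$
with the projective objects of $\overline{\mathbf{P}}_\ti$. By
\cite[Proposition~17]{MM1}, there are an element $\rG\in\cL\cap\cC(\ti,\ti)$, the
\emph{Duflo involution}, and a $2$-morphism $\alpha:\rG\to\one_\ti$ with the
following property. If $S$ is the simple top of $\rG$ in
$\overline{\mathbf{P}}_\ti$, then
\begin{equation}\label{prop17}
\rF S\neq0\quad\text{and}\quad\rF\,\mathrm{Coker}(\alpha)=0
\qquad\text{for all }\rF\in\cL.
\end{equation}
By \cite[Lemma~12]{MM1}, an indecomposable $\rF$ with source $\ti$ satisfies
$\rF S\neq0$ if and only if $\rF^*\leq_R\rG$.

The \emph{additive cell $2$-representation} $\bC_\cL$ is the additive closure of
the objects $\rK\rG S$, where $\rK$ is arbitrary. Its abelianization
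$\bM:=\overline{\bC}_\cL$ is the \emph{abelian cell $2$-representation}. We
identify $\bC_\cL$ with the projective objects of $\bM$. The next lemma collects
the standard description of $\bM$, compare \cite[Section~4]{MM1}.

\begin{lemma}\label{standard}
We have $\rG^*\cong\rG$, and there is a simple object $L\in\bM(\ti)$ with the
following properties.
\begin{enumerate}[$($a$)$]
\item\label{standard.a} The objects $P_\rF:=\rF L$, for $\rF\in\cL$, form a
complete and irredundant list of indecomposable projectives of $\bM$. If
$\rF>_L\rG$, then $\rF L=0$.
\item\label{standard.b} For $\rF,\rF'\in\cL$, every morphism $\rF L\to\rF'L$
equals $\varphi_L$ for some $\varphi:\rF\to\rF'$.
\item\label{standard.c} The morphism $\alpha_L:P_\rG\to L$ is a projective cover.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rG S\neq0$, we have $\rG^*\leq_R\rG$ and hence $\rG\leq_L\rG^*$. Thus
$\rG^*\in\cJ$, and strong regularity gives $\rG^*\cong\rG$. It follows that
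$\rF S=0$ for $\rF>_L\rG$.

Let $U\subset\one_\ti$ be the image of $\alpha$; its top is $S$. For $\rF\in\cL$,
\eqref{prop17} gives $\rF U=\rF$, so $U\twoheadrightarrow S$ induces an
epimorphism $\rF\twoheadrightarrow\rF S$, natural in $\rF$. Hence the objects
$\rF S$ have pairwise non-isomorphic simple tops, and they are the indecomposable
objects of $\bC_\cL$. By projectivity of $\rF$, each morphism $\rF S\to\rF'S$
lifts to some $\varphi:\rF\to\rF'$ and therefore equals $\varphi_S$.

View objects of $\bM$ as contravariant functors on $\bC_\cL$, and let $L$ be the
restriction of $\Hom({}_-,S)$. This is the simple top of $\rG S$. By adjunction,
$\rF L$ is the functor $\Hom(\rF^*{}_-,S)\cong\Hom({}_-,\rF S)$, naturally in
$\rF$. This gives \eqref{standard.a} and \eqref{standard.b}. Finally,
$\rG\alpha:\rG\rG\to\rG$ is an epimorphism of projectives by \eqref{prop17}, so
it splits. Hence $\rG(\alpha_L)\neq0$, which gives \eqref{standard.c}.
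\end{proof}

We write $L_\rF$ for the top of $P_\rF$ and set $P:=P_\rG$, so that $L=L_\rG$.

\section{Derivations which do not preserve the radical}\label{s3}

In this section, $A$ is a finite dimensional $\Bbbk$-algebra with radical $R$.

\subsection{Central tensors}\label{s3.1}

We regard $A\otimes A$ as a bimodule via $a(x\otimes y)a'=ax\otimes ya'$, and
call $n\in A\otimes A$ \emph{central} if $an=na$ for all $a\in A$. For $b\in A$,
define $\mu_b:A\otimes A\to A$ by $\mu_b(x\otimes y)=xby$. The following lemma is
a form of the fact that the Higman trace vanishes on the radical, see
\cite[Subsection~2.4]{LT}.

\begin{lemma}\label{higman}
If $A$ is self-injective, $n$ is central and $b\in R$, then $\mu_b(n)=0$.
\end{lemma}

\begin{proof}
The left and right socles of a self-injective algebra coincide, see
\cite[58.12]{CR}. Hence $yR^k=0$ implies $R^ky=0$, by induction on $k$. Indeed,
$yR^{k-1}$ lies in the socle, so $(Ry)R^{k-1}=0$, and thus $R^{k-1}(Ry)=0$.

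Choose a basis $\{x_j\}$ of $A$ containing a basis of each power of $R$, and
write $n=\sum_j x_j\otimes y_j$. Fix $j$, and let $k$ be such that
$x_j\in R^{k-1}\setminus R^k$. For $a\in R^k$, we have $na=an\in R^k\otimes A$,
and the coefficient of $x_j$ gives $y_ja=0$. Thus $y_jR^k=0$, and so $R^ky_j=0$.
As $x_jb\in R^k$, we get $x_jby_j=0$.
\end{proof}

\subsection{Two obstructions}\label{s3.2}

\begin{proposition}\label{leibniz}
Let $e\in A$ be a primitive idempotent. Assume that $A$ has a derivation $d$ such
that $d(e)=0$ and $d(r)\in e+eRe$ for some $r\in eRe$.
\begin{enumerate}[$($a$)$]
\item\label{leibniz.a} If $A$ is self-injective, then every composition of
bimodule homomorphisms $A\to Ae\otimes eA\to A$ is zero.
\item\label{leibniz.b} The integer $\dim eAe$ is zero in $\Bbbk$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{leibniz.a} The first homomorphism sends $1$ to a central tensor $n$. The
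second is the restriction of $\mu_u$, where $u\in eAe$ is the image of
$e\otimes e$. So we must show that $\mu_u(n)=0$. Put
$D:=d\otimes\mathrm{id}+\mathrm{id}\otimes d$. Applying $D$ to $an=na$ and
cancelling $d(a)n=nd(a)$, we see that $Dn$ is central. By the Leibniz rule,
\[
d(\mu_r(n))=\mu_r(Dn)+\mu_{d(r)}(n).
\]
Both $\mu_r(n)$ and $\mu_r(Dn)$ vanish by Lemma~\ref{higman}, so
$\mu_{d(r)}(n)=0$. Since $u\in\Bbbk\, d(r)+R$, the same lemma gives $\mu_u(n)=0$.

\eqref{leibniz.b} The space $eAe$ is stable under $d$. On this space, the
commutator of $d$ with left multiplication by $r$ is left multiplication by
$d(r)$, which is unipotent. Now take the trace.
\end{proof}

\section{$2$-Schur's lemma}\label{s4}

\subsection{The claim}\label{s4.1}

\begin{theorem}\label{main}
Let $\cC$ be a fiat $2$-category, $\cJ$ a strongly regular two-sided cell, and
$\cL$ a left cell in $\cJ$ with Duflo involution $\rG\in\cC(\ti,\ti)$. Assume
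that at least one of the following conditions holds.
\begin{enumerate}[$($I$)$]
\item\label{I} Some composition of $2$-morphisms $\one_\ti\to\rG\to\one_\ti$ acts
on $\overline{\bC}_\cL$ as a non-zero natural transformation.
\item\label{II} The integer $\dim\End(P_\rG)$ is non-zero in $\Bbbk$; for
example, $\mathrm{char}(\Bbbk)=0$.
\end{enumerate}
Then every endomorphism of $\overline{\bC}_\cL$ or of $\bC_\cL$ is isomorphic to
some $\mathrm{Id}^{\oplus k}$, and both $\End_\cC(\overline{\bC}_\cL)$ and
$\End_\cC(\bC_\cL)$ are equivalent to $\kmod$.
\end{theorem}

Let us check that this contains \cite[Theorem~5.3.1]{MM3}. The hypothesis there
is \cite[Assumption~4.4.1]{MM3}: the composition of $\alpha$ with its mate
$\bar\alpha:\one_\ti\to\rG$ is non-zero. It is formulated for the $\cJ$-simple
$2$-category associated with $\cJ$, that is, modulo the largest $2$-ideal of
$\cC$ containing no $\mathrm{id}_\rF$ with $\rF\in\cJ$. (Passing to this quotient
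is essential, see Subsection~\ref{s5.2}.) The kernel of $\overline{\bC}_\cL$
contains no such $\mathrm{id}_\rF$, because $\rG L\neq0$, so it lies in that
$2$-ideal. Therefore the assumption implies \eqref{I}.

Conditions \eqref{I} and \eqref{II} are not used before Subsection~\ref{s4.5}.

\subsection{Evaluation at $L$}\label{s4.2}

\begin{proposition}\label{evaluation}
The functor $\End_\cC(\bM)\to\bM(\ti)$, $\Psi\mapsto\Psi L$, is fully faithful.
\end{proposition}

\begin{proof}
Let $f:\Psi L\to\Phi L$ be a morphism. For a $1$-morphism $\rF$ with source
$\ti$, put
\[
f_\rF:=(\eta^\Phi_{\rF,L})^{-1}\,\rF(f)\,\eta^\Psi_{\rF,L}:
\Psi(\rF L)\to\Phi(\rF L).
\]
By \eqref{modification}, a modification $\theta$ with $\theta_L=f$ satisfies
$\theta_{\rF L}=f_\rF$. This determines $\theta$ on projectives, and hence
everywhere by right exactness.

For existence, note that naturality of $\eta$ gives
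\begin{equation}\label{natural}
f_{\rF'}\,\Psi(\varphi_L)=\Phi(\varphi_L)\,f_\rF
\qquad\text{for all }\varphi:\rF\to\rF'.
\end{equation}
Let $\mathcal{N}$ be the class of direct sums of indecomposable $1$-morphisms
$\rF\geq_L\rG$. By Lemma~\ref{standard}, the objects $\rF L$ with
$\rF\in\mathcal{N}$ are, up to isomorphism, all the projectives of $\bM$, and all
morphisms between them are of the form $\varphi_L$. So, by \eqref{natural}, the
rule $\theta_{\rF L}:=f_\rF$, for $\rF\in\mathcal{N}$, defines a natural
transformation on projectives. It extends uniquely to $\theta:\Psi\to\Phi$.

If $\rF\in\mathcal{N}$, then $\rK\rF\in\mathcal{N}$ for every composable $\rK$,
and \eqref{coherence} gives
\[
\eta^\Phi_{\rK,\rF L}\,f_{\rK\rF}=\rK(f_\rF)\,\eta^\Psi_{\rK,\rF L}.
\]
Thus \eqref{modification} holds for projective $X$, and so for all $X$. Finally,
\eqref{natural} for $\varphi=\alpha$ gives
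$f\,\Psi(\alpha_L)=\Phi(\alpha_L)\,\theta_{\rG L}=\theta_L\,\Psi(\alpha_L)$.
Since $\Psi(\alpha_L)$ is an epimorphism, $\theta_L=f$.
\end{proof}

\subsection{The action of the Duflo involution}\label{s4.3}

\begin{lemma}\label{orth}
If $\rF\neq\rF'$ are elements of $\cL\cap\cC(\ti,\ti)$, then $\rF^*L_{\rF'}=0$.
\end{lemma}

\begin{proof}
Otherwise, $\Hom(\rF\rK L,L_{\rF'})\cong\Hom(P_\rK,\rF^*L_{\rF'})$ is non-zero
for some $\rK\in\cL$. By Lemma~\ref{standard}\eqref{standard.a}, $\rF'$ is then a
summand of $\rF\rK$, so $\rF\leq_R\rF'$. As $\rF$ and $\rF'$ lie in the same left
cell, strong regularity forces $\rF=\rF'$.
\end{proof}

Let $\rH$ be the direct sum of all elements of $\cL\cap\cC(\ti,\ti)$. Put
$A:=\End(\rH L)$, let $R$ be its radical, and let $e\in A$ be the projection onto
the summand $P$. We identify $\bM(\ti)$ with the category of finite dimensional
right $A$-modules via $\Hom(\rH L,{}_-)$. Then $P=eA$, $\End(P)=eAe$ and
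$\Hom(P,X)=Xe$. For the next lemma, compare \cite[Lemma~4.3.2]{MM3} and
\cite[Subsection~3.1]{EO}.

\begin{lemma}\label{duflo}
The action of $\rG$ is isomorphic to ${}_-\otimes_A(Ae\otimes eA)$, and $A$ is
self-injective.
\end{lemma}

\begin{proof}
Choose a section $\omega$ of the epimorphism $\rG(\alpha_L):\rG P\to\rG L=P$.
The maps
\[
\Hom(P,X)\otimes P\to\rG X,\qquad g\otimes p\mapsto\rG(g)\,\omega(p),
\]
form a natural transformation between exact functors. For $X=L$ the map is
bijective by the choice of $\omega$. For any other simple $X$, both sides vanish
by Lemma~\ref{orth}, as $\rG\cong\rG^*$. By induction on length, the map is
bijective for all $X$.

In particular, $\rG$ sends short exact sequences to split ones. Hence
$\Hom({}_-,P)\cong\Hom(\rG\,{}_-,L)$ is exact and $P$ is injective. For
$\rF\in\cL$, the object $\rF P$ is then injective, since $\rF$ has an exact left
adjoint. The epimorphism $\rF(\alpha_L):\rF P\to P_\rF$ splits, so $P_\rF$ is
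injective as well.
\end{proof}

\subsection{From self-extensions to derivations}\label{s4.4}

Let $\mathrm{Ann}(X)$ denote the set of all $2$-morphisms $\varphi$ such that
$\varphi_X=0$.

\begin{proposition}\label{derivation}
Let $0\to L\xrightarrow{\iota}Y\xrightarrow{\pi}L\to0$ be a non-split exact
sequence with $\mathrm{Ann}(L)\subset\mathrm{Ann}(Y)$. Then $A$ has a derivation
$d$ such that $d(e)=0$ and $d(r)\in e+eRe$ for some $r\in eRe$.
\end{proposition}

\begin{proof}
For each $\rF\in\cL\cap\cC(\ti,\ti)$, choose a section
$\sigma_\rF:\rF L\to\rF Y$ of $\rF(\pi)$; this is possible as $\rF L$ is
projective. Let $\sigma:\rH L\to\rH Y$ be the direct sum of these sections. Given
$a\in A$, use Lemma~\ref{standard}\eqref{standard.b} to choose
$\varphi:\rH\to\rH$ with $\varphi_L=a$. Since
$\rH(\pi)(\varphi_Y\sigma-\sigma a)=0$, there is a unique $d(a)\in A$ with
\begin{equation}\label{defd}
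\varphi_Y\,\sigma=\sigma\,a+\rH(\iota)\,d(a).
\end{equation}
As $\mathrm{Ann}(L)\subset\mathrm{Ann}(Y)$, the morphism $\varphi_Y$ depends only
on $a$. Thus $d$ is a well-defined linear map. If $\psi_L=b$, then
\[
\varphi_Y\psi_Y\,\sigma=\varphi_Y\big(\sigma b+\rH(\iota)d(b)\big)
=\sigma\,ab+\rH(\iota)\big(d(a)b+a\,d(b)\big),
\]
so $d$ is a derivation. Since $\sigma$ is diagonal, $d(e)=0$, and hence $d$
preserves $eAe$.

Put $g:=\alpha_Y\sigma_\rG:P\to Y$. Then $\pi g=\alpha_L\neq0$. As $\iota(L)$ is
the only proper non-zero subobject of $Y$, the morphism $g$ is surjective. By
projectivity of $P$, there is $r\in eAe$ with
\[
gr=-\iota\,\alpha_L.
\]
Composing with $\pi$ gives $\alpha_Lr=0$, which means that $r\in eRe$. Choose
$\varphi:\rG\to\rG$ with $\varphi_L=r$. Then $\alpha\varphi$ annihilates $L$, and
therefore annihilates $Y$. By \eqref{defd},
\[
0=\alpha_Y\varphi_Y\sigma_\rG=gr+\alpha_Y\,\rG(\iota)\,d(r)
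=\iota\,\alpha_L\,(d(r)-e).
\]
Hence $\alpha_L(d(r)-e)=0$, that is, $d(r)\in e+eRe$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{s4.5}

Let $\Psi$ be an endomorphism of $\bM$ and put $X:=\Psi L$. Naturality of $\eta$
identifies $\varphi_X$ with $\Psi(\varphi_L)$ for each $2$-morphism $\varphi$, so
$\mathrm{Ann}(L)\subset\mathrm{Ann}(X)$. For $\rF\in\cL\cap\cC(\ti,\ti)$
different from $\rG$, Lemma~\ref{orth} gives
\[
\Hom(P_\rF,X)\cong\Hom(L,\rF^*X)\cong\Hom(L,\Psi(\rF^*L))=0.
\]
Thus all composition factors of $X$ are isomorphic to $L$.

Suppose that $X$ is not semisimple. Then it has a subquotient $Y$ which is a
non-split self-extension of $L$. Since $1$-morphisms act by exact functors,
$\mathrm{Ann}(X)\subset\mathrm{Ann}(Y)$. Proposition~\ref{derivation} now
provides a derivation to which Proposition~\ref{leibniz} applies. Natural
transformations between tensor functors are given by bimodule homomorphisms, so,
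by Lemma~\ref{duflo}, part~\eqref{leibniz.a} of that proposition says that
\eqref{I} fails. Part~\eqref{leibniz.b} says that \eqref{II} fails. This is a
contradiction.

Hence $\Psi L\cong L^{\oplus k}=\mathrm{Id}^{\oplus k}L$ for some $k$. By
Proposition~\ref{evaluation}, $\Psi\cong\mathrm{Id}^{\oplus k}$, and evaluation
is an equivalence from $\End_\cC(\bM)$ to $\mathrm{add}(L)\simeq\kmod$.

Finally, abelianization gives a functor $\End_\cC(\bC_\cL)\to\End_\cC(\bM)$. It
is fully faithful, because a modification between right exact endomorphisms is
the same as a modification between their restrictions to projectives. Its
essential image contains every $\mathrm{Id}^{\oplus k}$, so it is an equivalence.
\hfill$\square$

\begin{remark}
The argument also recovers \cite[Theorem~3.1.1]{MM3}, where the hypothesis is
that $\End_\cC(\one_\ti)$ surjects onto $\End(P)$. Indeed, if $r=\zeta_P$ for
some $\zeta:\one_\ti\to\one_\ti$, we may take $\varphi=\zeta\rG$ in the proof of
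Proposition~\ref{derivation}. Naturality of $\zeta$ then gives
$\varphi_Y\sigma_\rG=\sigma_\rG r$, so $d(r)=0$, a contradiction.
\end{remark}

\section{Examples}\label{s5}

\subsection{Quantum exterior algebras}\label{s5.1}

For non-zero $q\in\Bbbk$, let
\[
A=\Bbbk\langle x,y\rangle/(x^2,y^2,yx-qxy).
\]
This is a local self-injective algebra of dimension $4$. Consider the fiat
$2$-category of projective functors on $A$-modules from
\cite[Subsection~7.3]{MM1}, and its cell $\{\rG\}$ with $\rG=A\otimes A$. The
cell $2$-representation is the defining one. The tensor
\[
n=1\otimes xy+xy\otimes1+q^{-1}x\otimes y+y\otimes x
\]
is central, and $\mu_1(n)=q^{-1}(1+q)^2xy$. By adjunction, the space of central
tensors has dimension $4$. So all of them arise from $n$ by multiplying the first
tensor factor on the right by an element of $A$. By Lemma~\ref{higman}, every
composition $A\to A\otimes A\to A$ is therefore multiplication by a scalar
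multiple of $\mu_1(n)$.

Thus \eqref{I} holds if and only if $q\neq-1$, while \eqref{II} holds if and only
if $\mathrm{char}(\Bbbk)\neq2$. Neither condition implies the other, contrary to
\cite[Theorem~8.2.2(a)]{MM3}. In particular, the case $q=-1$, which is the
example of \cite[Subsection~6.4]{MM3}, shows that the non-vanishing assumption is
not automatic in characteristic zero. This is why Theorem~\ref{main} treats both
conditions.

\subsection{A $2$-category which is not $\cJ$-simple}\label{s5.2}

We deform the counterexample of \cite[Section~8]{MM3} to show that non-vanishing
of $\alpha\bar\alpha$ in $\cC$ itself would not suffice. Let
$\mathrm{char}(\Bbbk)=2$ and $\Lambda=\Bbbk[t]/(t^2)$. Let
$B=\Lambda[x]/(x^2-tx)$ be the Hopf $\Lambda$-algebra in which $x$ is primitive.
The additive closure of the $B$-modules $\one=\Lambda$ and $\rG=B$ is a rigid
symmetric monoidal category under $\otimes_\Lambda$, with $\rG^*\cong\rG$ and
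$\rG\rG\cong\rG\oplus\rG$. Its strictification is a fiat $2$-category $\cC$ with
cells $\{\one\}$ and $\cJ=\{\rG\}$. Up to units of $\Lambda$, the $2$-morphism
$\alpha$ is the counit and $\bar\alpha$ sends $1$ to $x-t$. Hence
$\alpha\bar\alpha$ is a unit multiple of $t$, and is non-zero in $\cC$.

However, the symmetry makes the action of $\rG$ an endomorphism of $\bM$. By
Proposition~\ref{evaluation}, the endomorphism algebra of this endomorphism is
$\End(\rG L)\cong\Hom(\rG\rG L,L)$, which is local of dimension $2$. So
$\End_\cC(\bM)$ is not equivalent to $\kmod$.

\end{document}
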